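\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gnp}{\mathbb G}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Smoothed analysis for graph isomorphism: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anastos, Kwan and Moore showed that any $n$-vertex graph becomes easy to label canonically once a few of its adjacencies are reversed at random. After about $n\log n$ reversals, colour refinement separates all the vertices, and after $O(n)$ reversals a more elaborate combinatorial algorithm succeeds in polynomial time. We give short proofs of both statements, for the same ranges of parameters. In the second we obtain a little more: plain colour refinement already splits the graph into pieces of logarithmic size, so the 2-dimensional Weisfeiler--Leman algorithm is not needed. The same method shows that random graphs of every density can typically be canonically labelled in polynomial time.
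\end{abstract}

\maketitle

\section{Introduction}

Why is graph isomorphism so easy in practice? Practical algorithms are built on \emph{colour refinement}, which sorts vertices by degree, then by the degrees of their neighbours, and so on until nothing changes. If every vertex ends up with its own colour, then the colours give a \emph{canonical labelling}, and the graph can be compared quickly with any other. Babai, Erd\H os and Selkow~\cite{BES} proved that this happens whp\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.} for the random graph $\Gnp(n,1/2)$.

\subsection{Smoothed analysis}
A stronger explanation, in the spirit of Spielman and Teng~\cite{ST}, is that \emph{every} graph becomes easy after a slight random perturbation. The perturbed graph is the symmetric difference $G_0\triangle R$ of an arbitrary graph $G_0$ and a random graph $R\sim\Gnp(n,p)$. Gaudio, R\'acz and Sridhar~\cite{GRS} studied this model under restrictions on $G_0$. Anastos, Kwan and Moore~\cite{AKM} removed the restrictions, and our purpose is to give a simpler proof of their result. It has two parts, of which the first is \cite[Theorem~1.2]{AKM}.\footnote{Numbered references to \cite{AKM} are to the arXiv version.}

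\begin{theorem}\label{thm:discrete}
Fix $\varepsilon>0$ and let $(1+\varepsilon)\log n/n\le p\le 1/2$. Let $G_0$ be any $n$-vertex graph and let $R\sim\Gnp(n,p)$. Then whp colour refinement gives the vertices of $G_0\triangle R$ pairwise distinct colours.
\end{theorem}

For much smaller $p$ this fails, since there may be many isolated vertices. The second part says that canonical labelling is nevertheless easy. We state it in terms of the \emph{disparity graph} $D(G)$. To form this graph, run colour refinement on $G$, and complement the edges between two (possibly equal) colour classes whenever at least half of the possible edges between them are present.

\begin{theorem}\label{thm:components}
Let $\mathcal H$ be the class of graphs $G$ for which every component of $D(G)$ has at most $4\log n$ vertices, where $n=|V(G)|$. Graphs in $\mathcal H$ can be recognised and canonically labelled in polynomial time. If $100/n\le p\le 1/2$, $G_0$ is any $n$-vertex graph and $R\sim\Gnp(n,p)$, then whp $G_0\triangle R\in\mathcal H$.
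\end{theorem}

This implies \cite[Theorem~1.3]{AKM}, and as in that paper the algorithm uses no group theory. In \cite{AKM}, components of size $O(\log n)$ are obtained with the 2-dimensional Weisfeiler--Leman algorithm. With colour refinement alone they are obtained only for $p\ge 100\log\log n/n$ (see \cite[Section~1.3.7 and Appendix~B]{AKM}).

\subsection{Sparse random graphs}
With one more short argument we also recover \cite[Theorems~1.4 and~7.1]{AKM}. The range $p=O(1/n)$ was settled independently by Verbitsky and Zhukovskii~\cite{VZ}; see these two papers for the earlier history, and \cite{IMMPTZ} for recent work on random regular graphs. A \emph{branch vertex} is a vertex which has degree at least $3$ in the 2-core.

\begin{theorem}\label{thm:sparse}
For $p\le 1/2$, whp colour refinement gives each branch vertex of $\Gnp(n,p)$ a colour shared by no other vertex. Consequently, there is a class of graphs which can be recognised and canonically labelled in polynomial time, and which whp contains $\Gnp(n,p)$ for every $p=p(n)\in[0,1]$.
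\end{theorem}

\subsection{Key proof ideas}
We keep the outer plan of \cite{AKM}: show that the vertices in a core of $R$ receive unique colours, enlarge this core by sprinkling, and label the components of the disparity graph by brute force. We replace the two longest parts of their argument. No result of \cite{AKM} is assumed.

\subsubsection{Anticoncentration from a small support}
To separate $u$ from $v$, we follow the vectors $A^t(e_u-e_v)$, where $A$ is the adjacency matrix. These are a linear form of the multisets in \cite[Definition~3.4]{AKM}; walk counts were also used for canonical labelling in \cite{VZwalks}. In \cite{AKM}, a coupling argument shows that their support grows to size $n^{1-o(1)}$, which leaves room to apply a Littlewood--Offord inequality to degree statistics in separate ``buckets''. Our Lemma~\ref{lem:anti} also uses degree statistics, but it works with a support of size $n^{1/20}$. It uses a matching to make the relevant equations triangular, somewhat as in Hal\'asz's inequality~\cite{Hal}.

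Below size $n^{1/20}$, a union bound controls the whole exploration. So we need no expansion lemma and no separate treatment of near-critical random graphs. The other two steps of our exploration argument are adapted from \cite[Lemma~7.2 and Claim~5.4]{AKM}.

\subsubsection{Closed sets}
The proof of \cite[Theorem~1.3]{AKM} goes on to shrink degrees, colour classes and components in seven rounds of sprinkling, using distances and a ``fingerprint'' argument. We use one round, and study a different object. Call a set $W$ \emph{closed} if no vertex outside $W$ is adjacent to exactly one of two equally coloured vertices of $W$. A greedy search puts any two equally coloured vertices in a closed set of size $O(\log n)$. Its analysis is a stripped-down version of the colour count in \cite[Lemma~6.10]{AKM}.

The main new point is the deterministic Lemma~\ref{lem:extremal}: this property of \emph{pairs} already forces all components of $D(G)$ to be small. To prove it, we consider a small closed set which occupies as large a fraction of a colour class as possible.

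\subsection{Notation}
Logarithms are natural, $n$ is large, and all estimates are uniform in $G_0$. We write $G=G_0\triangle R$. Adjacency and degrees refer to $G$ unless we say otherwise, and an \emph{$R$-neighbour} is a neighbour in $R$. To \emph{expose} a pair of vertices is to reveal whether it is an edge of $R$. The \emph{$k$-core} of a graph is its largest subgraph of minimum degree at least $k$; we identify it with its vertex set.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:explore} contains the exploration argument. Theorems~\ref{thm:discrete}, \ref{thm:components} and~\ref{thm:sparse} are proved in Sections~\ref{sec:core}, \ref{sec:components} and~\ref{sec:sparse} respectively.

\section{Basic notions and preliminary lemmas}\label{sec:prelim}

\subsection{Colour refinement}
Initially all vertices have the same colour. In each round, the new colour of a vertex is its old colour together with the multiset of its neighbours' colours, and the new colours are renamed $1,2,\dots$ in lexicographic order. We stop when the partition into colour classes no longer changes. This takes polynomial time, and isomorphisms preserve the final colours.

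From now on, ``colour'' and ``class'' refer to this final colouring of $G$. We write $u\equiv v$ if $u$ and $v$ have the same colour, and call a vertex a \emph{singleton} if it is alone in its class. The partition into classes is \emph{equitable}: for any classes $C,C'$, possibly equal, all vertices of $C$ have the same number of neighbours in $C'$. In particular, a singleton is adjacent to all or none of the vertices in each other class.

A \emph{flip} of $G$ is a graph obtained by choosing some pairs of (possibly equal) classes and complementing the edges between each chosen pair (see for example \cite{GN}). The classes of $G$ form an equitable partition of every flip. The disparity graph $D(G)$ is a flip in which each vertex is adjacent to at most half of the vertices of each class.

\subsection{Canonical labelling}
A \emph{canonical labelling} algorithm for a class of graphs numbers the vertices of its input $1,\dots,n$, so that isomorphic inputs become identical. The definition for vertex-coloured graphs is the same, with colour-preserving isomorphisms.

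\begin{fact}\label{fact:label}
Suppose that a flip $D$ of $G$ is chosen by an isomorphism-invariant polynomial-time rule. If the components of $D$, with the colours they have in $G$, can be canonically labelled in time polynomial in $n$, then so can $G$.
\end{fact}

\begin{proof}
Label the components, sort the resulting labelled coloured graphs lexicographically, and concatenate the labellings. The labelled coloured copy of $D$ so obtained, and the list of complemented pairs of colours, depend only on the isomorphism type of $G$. Together they determine the labelled copy of $G$.
\end{proof}

For small components we use the same combinatorial algorithm as \cite{AKM}.

\begin{theorem}[Corneil and Goldberg~\cite{CG}]\label{thm:CG}
Graphs on $k$ vertices can be canonically labelled in time $e^{O(k)}$.
\end{theorem}

This extends to a coloured graph $X$ on $k$ vertices, with colours $c_1<\dots<c_j$. Add a path $y_0y_1\cdots y_j$ and join $y_i$ to the vertices of colour $c_i$, for $i\ge1$. Then add a vertex $h$ joined to all of $X$ and to three new leaves. In the enlarged graph, $h$ is the only vertex of maximum degree, $X$ consists of its non-leaf neighbours, and $y_0$ is the only path vertex with no neighbour in $X$. So a canonical labelling of this graph, which has at most $2k+5$ vertices, orders the coloured graph $X$ canonically.

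\subsection{Probabilistic estimates}
We use two classical inequalities.

\begin{lemma}[Chernoff bound, see {\cite[Chapter~2]{JLR}}]\label{lem:chernoff}
If $X$ is a sum of independent $\{0,1\}$-valued random variables and $\mu=\mathbb EX$, then $\Pr[X\le\mu/2]\le e^{-\mu/8}$.
\end{lemma}

\begin{lemma}[Erd\H os~\cite{Erd}]\label{lem:LO}
Let $a_1,\dots,a_k$ be nonzero reals and let $\xi_1,\dots,\xi_k$ be independent and uniform in $\{0,1\}$. Then $\sum_i a_i\xi_i$ takes any given value with probability at most $\binom{k}{\lfloor k/2\rfloor}2^{-k}\le(1+k)^{-1/2}$.
\end{lemma}

As noted in \cite{AKM}, surplus randomness can be absorbed into $G_0$. If $p'<p\le1/2$, then $\Gnp(n,p)$ is distributed as the symmetric difference of independent copies of $\Gnp(n,p')$ and $\Gnp\bigl(n,(p-p')/(1-2p')\bigr)$, and we may condition on the latter. So \emph{it suffices to prove Theorem~\ref{thm:discrete} for $p=(1+\varepsilon)\log n/n$ with $\varepsilon\le1$, and Theorem~\ref{thm:components} for $p=100/n$.}

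\section{Exploring walk counts}\label{sec:explore}

In this section and the next, we assume
\begin{equation}\label{eq:range}
\frac1{2n}\le p\le\frac{2\log n}{n}.
\end{equation}

\begin{definition}\label{def:T}
Let $A$ be the adjacency matrix of $G$. For distinct vertices $u,v$ and $t\ge0$, let $x_t=A^t(e_u-e_v)$, where $e_w$ is the indicator vector of $w$. Let $T_t$ be the union of the supports of $x_0,\dots,x_t$, and let $F_t=T_t\setminus T_{t-1}$, where $T_{-1}=\emptyset$. Define $T(u,v)=T_t$ for the first $t$ such that $F_t=\emptyset$.
\end{definition}

Note that $x_t$ is nonzero on $F_t$ and zero outside $T_t$. If a vector $f$ is constant on each class, then by equitability so is $A^tf$, and $\langle x_t,f\rangle=(A^tf)(u)-(A^tf)(v)$. Therefore
\begin{equation}\label{eq:balanced}
u\equiv v\quad\Longrightarrow\quad\sum_w x_t(w)=0\quad\text{and}\quad\sum_{w:\,\deg w>k}x_t(w)=0\qquad\text{for all }t,k.
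\end{equation}
The aim of this section is to prove the following.

\begin{proposition}\label{prop:explore}
Whp, for all distinct vertices $u\equiv v$, the set $T(u,v)$ has at most $n^{0.1}$ vertices, and at most two vertices outside it have an $R$-neighbour in it.
\end{proposition}

Put $m=\lceil n^{1/20}\rceil$, $r=120$ and $y=\lceil 1/(20p)\rceil\le n/10+1$. We first observe that the degree of any vertex is somewhat unpredictable.

\begin{fact}\label{fact:spread}
There is an absolute constant $\alpha>0$ with the following property. If $Y$ is a set of $y$ vertices and $a\notin Y$, then the number of neighbours of $a$ in $Y$ takes each of some $r$ distinct values with probability at least $\alpha$.
\end{fact}

\begin{proof}
Choose $\lceil y/2\rceil$ pairs between $a$ and $Y$ which are all edges or all non-edges of $G_0$. For $0\le i<r$, the probability that $R$ contains exactly $i$ of these, and no other pair between $a$ and $Y$, is at least $\binom{\lceil y/2\rceil}{i}p^i(1-p)^y=\Omega(1)$. Different $i$ give different numbers of neighbours.
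\end{proof}

The next lemma deals with the case where some $F_t$ is large. We prove it in Section~\ref{subsec:anti}.

\begin{lemma}\label{lem:anti}
Let $V'$ be a set of at least $0.9n$ vertices, and condition on any outcome of the pairs not contained in $V'$. Let $x$ be a fixed real vector with at least $m$ nonzero entries in $V'$. Then
\[\Pr\Bigl[\sum_{w:\,\deg w>k}x(w)=0\text{ for all }k\Bigr]=O(n^{-3}).\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:explore}]
Whp $R$ has maximum degree at most $m$. So it is enough to show, for fixed distinct $u,v$, that with probability $1-o(n^{-2})$ either $u\not\equiv v$, or $R$ has a vertex of degree exceeding $m$, or $T(u,v)$ is as claimed.

Let $\ell=\lceil(\log n)^2\rceil$, and let $\tau$ be the first $t$ such that $F_t=\emptyset$, $|F_t|\ge m$ or $t=\ell$. Then $|T_{\tau-1}|\le\ell m\le n^{0.1}$. In each \emph{round} $t<\tau$, we expose all remaining pairs meeting $F_t$. Before round $t$, the exposed pairs are exactly those meeting $T_{t-1}$, and they determine $x_t$ and $T_t$.

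\step{Step 1: Wide explorations.}
If $|F_\tau|\ge m$, apply Lemma~\ref{lem:anti} with $V'=V(G)\setminus T_{\tau-1}$ and $x=x_\tau$. By \eqref{eq:balanced}, the probability that $|F_\tau|\ge m$ and $u\equiv v$ is $O(n^{-3})$.

\step{Step 2: Long explorations.}
Condition on the history before a round $t<\tau$. Choose $a\in F_t$ and a set $Y$ of $y$ vertices outside $T_t$, and condition further on all pairs except those between $a$ and $Y$. Since $x_t$ vanishes on $Y$, the quantity
\[\sum_wx_{t+1}(w)=\sum_wx_t(w)\deg w\]
is now a constant plus $x_t(a)\deg a$. By Fact~\ref{fact:spread}, it vanishes with probability at most $1-\alpha$. Its value is known after round $t$, so by \eqref{eq:balanced}, the probability that $\tau=\ell$ and $u\equiv v$ is at most $(1-\alpha)^\ell=o(n^{-2})$.

\step{Step 3: Collisions.}
For $t<\tau$, let $Z_t$ be the set of $w\notin T_t$ for which $x_{t+1}(w)$ would be nonzero if $w$ had no $R$-neighbour in $F_t$. This set is known before round $t$. Say that a vertex $w\notin T_t$ has a \emph{collision} in round $t$ if
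\begin{itemize}
\item $w$ has at least two $R$-neighbours in $F_t$, or
\item $w\in Z_t$, $|Z_t|\le 2m^2$, and $w$ has an $R$-neighbour in $F_t$.
\end{itemize}
In each round, expose the pairs between $F_t$ and the vertices $w\notin T_t$ one $w$ at a time. Whatever has happened so far, the expected number of future collisions is at most
\[\lambda=\ell\bigl(n(mp)^2+2m^2\cdot mp\bigr)=n^{-0.85+o(1)}.\]
So the probability of three or more collisions is at most $\lambda^3=o(n^{-2})$.

\step{Step 4: Concluding.}
By Steps 1--3, we may assume that $F_\tau=\emptyset$, that there are at most two collisions, and that $R$ has maximum degree at most $m$. Then $T(u,v)=T_{\tau-1}$ has at most $n^{0.1}$ vertices. For $t<\tau$, each vertex of $Z_t$ lies in $F_{t+1}$ or has an $R$-neighbour in $F_t$, so $|Z_t|\le m+m^2\le 2m^2$.

Now let $w\notin T(u,v)$ have an $R$-neighbour $z\in F_t$, where $t<\tau$. We have $x_{t+1}(w)=0$, and removing $wz$ from $R$ would change this entry by $\pm x_t(z)\ne0$. So either $w$ has a second $R$-neighbour in $F_t$, or $w\in Z_t$. In both cases $w$ has a collision. Hence there are at most two such vertices $w$.
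\end{proof}

\subsection{Anticoncentration: proof of Lemma~\ref{lem:anti}}\label{subsec:anti}
The plan is to reveal everything except some fair coins which decide the pairs of a matching, and then to apply Lemma~\ref{lem:LO} to one value of $k$ at a time.

\begin{proof}[Proof of Lemma~\ref{lem:anti}]
Replacing $x$ by $-x$ if necessary, assume that $x$ has at least as many positive as negative entries in $V'$. We can then choose disjoint sets $P,O,Y\subseteq V'$, of sizes $\lceil m/2\rceil$, $\lceil n/4\rceil$ and $y$, such that $x>0$ on $P$ and $x\ge0$ on $O$.

\step{Step 1: A matching of fair coins.}
Generate $R$ between $P$ and $O$ by marking each pair with probability $2p$, and then tossing a fair coin for each marked pair to decide whether it lies in $R$. Build a matching $M$ of marked pairs greedily, taking the vertices of $P$ in turn. At least $n/5$ vertices of $O$ are always available, so each vertex of $P$ is matched with conditional probability at least $1-(1-2p)^{n/5}\ge1-e^{-1/5}>1/6$. By Lemma~\ref{lem:chernoff}, $|M|\ge m/24$ except with probability $e^{-\Omega(m)}$. Fix such an $M$, and reveal everything except the coins of $M$ and the pairs between $V(M)$ and $Y$.

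\step{Step 2: Levels.}
For $w\in V(M)$, let $b(w)$ be the number of edges of $G$ at $w$ which are not in $M$. These random variables are independent, since $b(w)$ now depends only on the pairs between $w$ and $Y$. Define the \emph{level} of $e\in M$ to be
\[\max\{b(w):w\in e,\ x(w)>0\}.\]
For each end $w$ of $e$, Fact~\ref{fact:spread} provides $r$ likely values of $b(w)$; list them in increasing order. With probability at least $\alpha^2$ both ends take their $i$th value, and the resulting level is strictly increasing in $i$. So the level of $e$ takes each of $r$ distinct values with probability at least $\alpha^2$.

Form $\lfloor|M|/r\rfloor$ disjoint groups of $r$ pairs of $M$. Independently for each group, its $r$ levels are distinct with probability at least $\alpha^{2r}$. By Lemma~\ref{lem:chernoff}, except with probability $e^{-\Omega(m)}$, this happens for $s=\Omega(m)$ groups. Let $M'$ be their union, and reveal everything except the coins of $M'$. If $m_k$ is the number of pairs of level $k$ in $M'$, then $m_k\le s$ and $\sum_km_k=rs$.

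\step{Step 3: A triangular system.}
For $e\in M'$, let $\xi_e$ indicate that $e$ is an edge of $G$. Whatever $G_0$ is, the $\xi_e$ are independent and uniform in $\{0,1\}$. We have $\deg w=b(w)+\xi_e$ for $w\in e\in M'$, and all other degrees are known. So for some constants $c_k$,
\[\sum_{w:\,\deg w>k}x(w)=c_k+\sum_{e\in M'}\xi_e\sum_{w\in e:\,b(w)=k}x(w).\]
Since $x\ge0$ on $V(M)$, the coefficient of $\xi_e$ is positive if $e$ has level $k$, and zero if $e$ has level less than $k$. Reveal the $\xi_e$ in decreasing order of level. The $k$th sum is determined once level $k$ has been revealed, and by Lemma~\ref{lem:LO} it vanishes with probability at most $(1+m_k)^{-1/2}$, given the higher levels. As $m_k\le s$, Bernoulli's inequality gives $1+m_k\ge(1+s)^{m_k/s}$. So all the sums vanish with probability at most
\[\prod_k(1+m_k)^{-1/2}\le(1+s)^{-r/2}=O(m^{-60})=O(n^{-3}).\qedhere\]
\end{proof}

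\section{Distinguishing vertices in the 5-core}\label{sec:core}

\begin{proposition}\label{prop:core}
Assume \eqref{eq:range}. Whp every vertex in the 5-core of $R$ is a singleton.
\end{proposition}

\begin{proof}
Whp $R$ has no nonempty subgraph of minimum degree at least $3$ on at most $n^{0.1}$ vertices. Indeed, the probability that some set of $j\le n^{0.1}$ vertices spans at least $3j/2$ edges is at most
\[\sum_{4\le j\le n^{0.1}}n^j\binom{\binom j2}{\lceil 3j/2\rceil}p^{\lceil3j/2\rceil}\le\sum_{4\le j\le n^{0.1}}\bigl(n(jp)^{3/2}\bigr)^j=o(1).\]
Assume this property and the conclusion of Proposition~\ref{prop:explore}. Let $K$ be the 5-core of $R$, suppose that $u\in K$ has the same colour as some $v\ne u$, and put $T=T(u,v)$. Each vertex of $T\cap K$ has at least five $R$-neighbours in $K$, and at most two of them lie outside $T$. So $R[T\cap K]$ is nonempty, has at most $n^{0.1}$ vertices and has minimum degree at least $3$. This is a contradiction.
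\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
We may take $p=(1+\varepsilon)\log n/n$ with $\varepsilon\le1$. The expected number of vertices of degree at most $4$ in $R$ is $O(n^{-\varepsilon}(\log n)^4)=o(1)$. So whp the 5-core of $R$ contains every vertex, and Proposition~\ref{prop:core} applies.
\end{proof}

\section{Small components with very mild perturbation}\label{sec:components}

\begin{definition}\label{def:closed}
A set $W\subseteq V(G)$ is \emph{closed} if, whenever $w,w'\in W$ and $w\equiv w'$, every vertex outside $W$ is adjacent to both or neither of $w,w'$.
\end{definition}

A flip treats the pairs $zw$ and $zw'$ in the same way when $w\equiv w'$. So it makes no difference whether adjacency in this definition refers to $G$ or to $D(G)$. Theorem~\ref{thm:components} follows from two lemmas, one probabilistic and one deterministic.

\begin{lemma}\label{lem:closed}
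Let $p=100/n$. Whp any two vertices of the same colour lie in a common closed set of size at most $4\log n$.
\end{lemma}

\begin{lemma}\label{lem:extremal}
Let $G$ be any graph and let $L\ge1$. If any two vertices of the same colour lie in a common closed set of size at most $L$, then every component of $D(G)$ has at most $L$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
We can compute $D(G)$, and so test membership of $\mathcal H$, in polynomial time. For $G\in\mathcal H$, Theorem~\ref{thm:CG} labels each coloured component of $D(G)$ in time $e^{O(\log n)}$, and Fact~\ref{fact:label} then labels $G$. For the last assertion we may take $p=100/n$, and apply Lemmas~\ref{lem:closed} and~\ref{lem:extremal}.
\end{proof}

\subsection{Finding small closed sets}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
Write $R=R_1\cup R_2$, where $R_1,R_2\sim\Gnp(n,p')$ are independent and $(1-p')^2=1-p$. Then $p'\ge50/n$. Let $K$ be the 5-core of $R_1$, and let $U=V(G)\setminus K$.

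\step{Step 1: A random set of singletons.}
We obtain $K$ by repeatedly deleting a vertex of degree at most $4$. If $|K|<n/2$, then the first $\lceil n/2\rceil$ deleted vertices meet at most $3n$ edges of $R_1$. But a fixed set of this size meets at least $n^2/3$ pairs, and so at least $16n$ edges of $R_1$ in expectation. By Lemma~\ref{lem:chernoff}, $\Pr[|K|<n/2]\le2^ne^{-2n}=o(1)$.

Reveal $R_1$ and $R_2[U]$, which determine $G[U]$, and assume that $|K|\ge n/2$. Call a vertex of $U$ \emph{special} if it has at least five $R_2$-neighbours in $K$. The vertices of $U$ are special independently, and by Lemma~\ref{lem:chernoff} each fails to be special with probability at most $e^{-25/8}<1/20$. The special vertices and the vertices of $K$ all lie in the 5-core of $R$. So by Proposition~\ref{prop:core}, whp they are all singletons.

\step{Step 2: A greedy search.}
Fix distinct $u,v\in U$. We grow two disjoint subsets of $U$, starting from $W=\{u,v\}$ and $Q=\emptyset$. Say that two vertices of $W$ are \emph{alike} if they have the same neighbours in the current set $Q$. As long as some $z\in U\setminus(W\cup Q)$ is adjacent to exactly one of two alike vertices, take the least such $z$ and query whether it is special. If it is, add it to $Q$; otherwise add it to $W$.

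Being alike partitions $W$. Each addition to $Q$ increases the number of parts, and no addition to $W$ decreases it. Hence $|Q|\le|W|-1$ at all times. After $t$ queries we have $|Q|+|W|=t+2$, so the number $|W|-2$ of negative answers is at least $(t-1)/2$. Each query concerns a new vertex, chosen using only $G[U]$ and the earlier answers. So for $t=\lceil3\log n\rceil$, the probability that the search makes $t$ or more queries is at most
\[2^t\,20^{-(t-1)/2}=O(5^{-t/2})=o(n^{-2}).\]
Thus whp, for all $u,v$, the search ends with $|W|\le t+1\le 4\log n$.

\step{Step 3: Concluding.}
Assume the conclusions of Steps 1 and 2, and let $u\equiv v$ be distinct. Then $u,v\in U$; let $W,Q$ be the final sets of their search. Consider $w\equiv w'$ in $W$. Each vertex of $K\cup Q$ is a singleton, so it is adjacent to both or neither of $w,w'$. In particular $w$ and $w'$ are alike. Since the search has stopped, each vertex of $U\setminus(W\cup Q)$ is also adjacent to both or neither. So $W$ is closed.
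\end{proof}

\subsection{From closed sets to components}
The averaging step in the following proof is similar to one in \cite[Lemma~6.8]{AKM}.

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Throughout this proof, adjacency and neighbourhoods $N(\cdot)$ refer to $D(G)$. Fix a component $X$. Consider the pairs $(W,C)$ in which $W$ is a closed set of size at most $L$, $C$ is a class, and $W\cap C\cap X\neq\emptyset$. Such pairs exist, because one-vertex sets are closed. Call such a pair \emph{optimal} if it maximises $|W\cap C|/|C|$. We claim:
\begin{quote}
\emph{If $(W,C)$ is optimal, and a vertex $v$ in a class $C'$ has a neighbour in $W\cap C\cap X$, then $v\in W$ and $(W,C')$ is optimal.}
\end{quote}
Since $X$ is connected, repeated use of the claim gives $X\subseteq W$, which proves the lemma.

To prove the claim, let $d\ge1$ be the number of neighbours in $C$ of each vertex of $C'$. We first show that
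\begin{equation}\label{eq:big}
|W\cap C|>d.
\end{equation}
Each of the $d$ vertices of $N(v)\cap C$ is adjacent to at most half of $C'$. So the size of $(N(v)\setminus N(v'))\cap C$, averaged over $v'\in C'$, is at least $d/2$. This size is zero for $v'=v$, so it exceeds $d/2$ for some other $v'\in C'$. As $v$ and $v'$ both have $d$ neighbours in $C$, the set $(N(v')\setminus N(v))\cap C$ has the same size.

Let $W'$ be a closed set of size at most $L$ containing $v$ and $v'$. It contains $N(v)\triangle N(v')$, so $|W'\cap C|>d$. Also $W'\cap C$ contains a neighbour of $v$, which lies in $X$. So $(W',C)$ is one of the pairs under consideration, and \eqref{eq:big} follows from the optimality of $(W,C)$.

By \eqref{eq:big}, no vertex of $C'$ is adjacent to all of $W\cap C$. Since $W$ is closed, every vertex of $C'$ with a neighbour in $W\cap C$ must therefore lie in $W$. In particular, $v\in W\cap C'\cap X$. Finally, let $d'$ be the number of neighbours in $C'$ of each vertex of $C$. Counting ordered adjacent pairs gives
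\[d'|C|=d|C'|\qquad\text{and}\qquad d'|W\cap C|\le d|W\cap C'|.\]
Hence $|W\cap C'|/|C'|\ge|W\cap C|/|C|$, and $(W,C')$ is optimal.
\end{proof}

\section{Sparse random graphs}\label{sec:sparse}

Theorem~\ref{thm:sparse} is another consequence of Proposition~\ref{prop:explore}. The deduction follows Steps 2 and 5 of the proof of \cite[Proposition~5.2]{AKM}, but now covers the critical window as well.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $G_0$ be empty, so that $G=R$. For $2\log n/n\le p\le1/2$, the first assertion follows from Theorem~\ref{thm:discrete}. For $p\le1/(2n)$, whp every component has at most one cycle \cite[Lemma~2.10]{FK}, so there are no branch vertices. In Steps 1 and 2 we may therefore assume \eqref{eq:range}.

\step{Step 1: No small dense pieces.}
Whp there is no set $J$ of $j\le2n^{0.1}$ vertices such that $G[J]$ is connected, $G[J]$ has more than $j$ edges, and at most two vertices of $J$ have neighbours outside $J$. Indeed, such a set has $j\ge4$. Choose $J$, the two exceptional vertices, a spanning tree and two further edges. With $c=np$, the expected number of such sets of size $j$ is at most
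\[\binom nj j^2\,j^{j-2}j^4\,p^{j+1}(1-p)^{(j-2)(n-j)}\le pj^4\,(ce^{1-c})^je^{2c+pj^2}=O(pj^4).\]
Here we used $ce^{1-c}\le1$ and $(ce^{1-c})^4e^{2c}=O(1)$. The sum over $j$ is $O(p\sqrt n)=o(1)$.

\step{Step 2: Branch vertices are singletons.}
Assume the conclusions of Step 1 and Proposition~\ref{prop:explore}, and suppose that a branch vertex $u$ has the same colour as some $v\ne u$. The 2-core $K$ is obtained by repeatedly deleting all vertices of degree at most $1$. By equitability, each such round deletes a union of classes, so $v\in K$.

Let $T=T(u,v)$, and let $B$ be the set of vertices outside $T$ with a neighbour in $T$, so $|B|\le2$. Each vertex of $F_{t+1}$ has a neighbour in $T_t$, so each vertex of $T$ is joined to $u$ or $v$ by a path inside $T$. Also, each $w\in B$ has at least two neighbours in $T$: if $z\in F_t$ were its only one, then $x_{t+1}(w)=x_t(z)\neq0$, which would put $w$ in $T$.

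Any path between two vertices of $K$ lies in $K$. So if $w\in B\cap K$, then all neighbours of $w$ in $T$ lie in $K$. It follows that $G[(T\cup B)\cap K]$ has minimum degree at least $2$, and $u$ has degree at least $3$ in it. Hence the component $J$ of $G[T\cup B]$ containing $u$ has more edges than vertices. Only vertices of $B$ can join $J$ to the rest of $G$, which contradicts Step 1.

\step{Step 3: Labelling.}
Suppose that all branch vertices of a graph are singletons. Deleting all edges at singletons is a flip. Each of its components has at most one cycle, because a connected subgraph with two cycles contains a branch vertex. Coloured rooted trees can be canonically labelled in polynomial time~\cite{AHU}. So can our components: try every root of a tree, or every starting point and direction on the cycle, and keep the lexicographically least result. Now apply Fact~\ref{fact:label}. To cover $p>1/2$, take the class of graphs such that, in the graph or its complement, all branch vertices are singletons.
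\end{proof}

\end{document}
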